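\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{An elementary proof of the Campos--Fox--Schildkraut bound\\
for van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w(k)$ denote the two-color van der Waerden number. Campos, Fox, and Schildkraut showed that $w(k)\geq(1-o(1))k2^{k-1}$, using Vinogradov's three primes theorem with almost equal summands and a theorem on primes in short intervals. We give a short self-contained proof that needs nothing about the distribution of primes beyond Chebyshev's lower bound. Their coloring is written as a power sum and verified by one identity, and a count of subset sums replaces the analytic number theory.
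\end{abstract}

\section{Introduction}

By a theorem of van der Waerden \cite{vdW}, if $N$ is large enough in terms of $k$ and $\{1,\ldots,N\}$ is split into two color classes, then one class contains an arithmetic progression with $k$ terms. The least such $N$ is denoted by $w(k)$.

Random colorings show that $w(k)$ grows at least exponentially. This goes back to Erd\H{o}s and Rado \cite{ER}, and a series of refinements led to the bound $w(k)=\Omega(2^k)$ of Kozik and Shabanov \cite{KS}. For prime $p$, Berlekamp \cite{Ber} obtained $w(p+1)>p2^p$ from the field with $2^p$ elements.

In 2026, Campos, Fox, and Schildkraut \cite{CFS} matched Berlekamp's bound asymptotically for all $k$, which settled the conjecture of Erd\H{o}s \cite{Erd} that $w(k)/2^k\to\infty$. They write $k-1$ as a sum of distinct primes and add the corresponding Berlekamp colorings modulo $2$. To find the primes, they use the theorem of Baker, Harman, and Pintz \cite{BHP} on prime gaps and the three primes theorem of Matom\"aki, Maynard, and Shao \cite{MMS}, whose proof they adjust to make the summands distinct. Their elementary alternative \cite[Remark~1]{CFS} loses a constant factor.

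Superexponential lower bounds are now known, by work of Fox and Hunter \cite{FH} for three colors and of OpenAI \cite{OAI} for two. The two-color result is much stronger than the bound in \cite{CFS}, but its proof is also much longer.

The purpose of this note is to prove the theorem of \cite{CFS}, including its constant, by a short elementary argument.

\begin{thm}\label{main}
As $k\to\infty$, we have $w(k)\geq(1-o(1))k2^{k-1}$.
\end{thm}

There are two simplifications. First, once the coloring is written as a power sum, the identity \eqref{eq:identity} below replaces the subspace and spanning arguments of \cite{CFS}. Second, the number of primes summing to $k-1$ does not matter, provided that the smallest of them tends to infinity. Such representations can be found by counting, so neither \cite{BHP} nor \cite{MMS} is needed.

\medskip
\noindent\textbf{Attribution.}
The coloring is the one in \cite{CFS}, where it is credited to ChatGPT 5.6 Sol Pro. Our verification is a form of the usual Vandermonde argument for power sums. Lemma~\ref{residues} is a weak version of a theorem of Erd\H{o}s and Heilbronn \cite{EH}, proved by their exponential sum method. The statement of Lemma~\ref{primesums} is classical; it falls under general completeness theorems such as that of Cassels \cite{Cas}. Its proof here uses a known way of turning residue classes into new subset sums, which appears for instance in work of Conlon, Fox, and Pham \cite{CFP}. All three lemmas are proved in full below.

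\section{The proof}

We begin with the coloring. The following statement is also what Lemmas~2 and~4 of \cite{CFS} give when combined.

\begin{lemma}\label{coloring}
Let $P$ be a nonempty finite set of primes, and put $n=\sum_{p\in P}p$ and $N=\prod_{p\in P}(2^p-1)$. Then $w(n+1)>nN$.
\end{lemma}

We work in an algebraic closure of $\FF_2$, where squaring is an automorphism. Two standard facts are needed.
\begin{enumerate}[(a)]
\item For each prime $p$, there is an element $\alpha_p\in\FF_{2^p}$ of multiplicative order $2^p-1$. These orders are pairwise coprime.
\item For each prime $p$, every $\gamma\in\FF_{2^p}\setminus\{0,1\}$ has an orbit of size exactly $p$ under squaring. Indeed, $\gamma^{2^p}=\gamma$ and $\gamma^2\neq\gamma$.
\end{enumerate}
Let $R$ be the union of the orbits of the elements $\alpha_p$ with $p\in P$. By (b), $|R|=n$. Give the integer $x$ the color
\[c(x)=\sum_{\rho\in R}\rho^x.\]
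Squaring permutes $R$, so $c(x)^2=c(x)$. Thus $c$ takes only the values $0$ and $1$.

\begin{proof}[Proof of Lemma~\ref{coloring}]
Consider a progression $a,a+d,\ldots,a+nd$ in $\{1,\ldots,nN\}$, so that $0<d<N$. By (a), there is a $p\in P$ for which $\alpha=\alpha_p$ satisfies $\alpha^d\neq1$. By (b), the orbit of $\alpha^d$ has size $p$.

It follows that $\rho^d\neq\alpha^d$ for every $\rho\in R\setminus\{\alpha\}$. Indeed, if $\rho=\alpha^{2^i}$ with $0<i<p$, then $\rho^d=(\alpha^d)^{2^i}\neq\alpha^d$. Otherwise $\rho\in\FF_{2^q}$ for some prime $q\neq p$, and the orbit of $\rho^d$ has size $1$ or $q$. Hence the polynomial
\[f(X)=(X-1)\prod_{\rho\in R\setminus\{\alpha\}}(X-\rho^d)=\sum_{j=0}^nf_jX^j\]
does not vanish at $\alpha^d$, and
\begin{equation}\label{eq:identity}
\sum_{j=0}^nf_j\,c(a+jd)=\sum_{\rho\in R}\rho^af(\rho^d)=\alpha^af(\alpha^d)\neq0.
\end{equation}
If the progression were monochromatic, the left side would equal $c(a)f(1)=0$.
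\end{proof}

It remains to write $k-1$ as a sum of distinct large primes. We first consider subset sums modulo a prime. For a finite set $A$ of positive integers, let $\Sigma(A)$ be the set of its subset sums, including the empty sum $0$. Logarithms are natural.

\begin{lemma}\label{residues}
Let $q$ be prime, and let $A\subseteq\{1,\ldots,q-1\}$ have size $t$ with $t^3\geq7q^2\log q$. Then $\Sigma(A)$ meets every residue class modulo $q$.
\end{lemma}
\begin{proof}
Put $\zeta=e^{2\pi i/q}$. The number of subsets of $A$ with sum congruent to $r$ modulo $q$ is
\[\frac1q\sum_{j=0}^{q-1}\zeta^{-jr}\prod_{a\in A}(1+\zeta^{ja}).\]
The product equals $2^t$ when $j=0$. When $j\neq0$, the residues $ja$ are distinct and nonzero, so at least $t/2$ of them are represented by integers $m$ with $t/4<|m|\leq q/2$. For these we have $|1+\zeta^m|=2\cos(\pi m/q)\leq2e^{-\pi^2t^2/(32q^2)}$, since $\cos u\leq e^{-u^2/2}$ for $|u|\leq\pi/2$. The product therefore has absolute value at most $2^te^{-\pi^2t^3/(64q^2)}\leq2^t/q$. So the $q-1$ terms with $j\neq0$ cannot cancel the term with $j=0$.
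\end{proof}

To pass from residues to integers, we add the primes one at a time and show that the number of missing sums eventually stops growing. We use Chebyshev's bound $\pi(x)=\Omega(x/\log x)$ for the number of primes up to $x$.\footnote{Every prime power dividing $\binom{2m}{m}$ is at most $2m$, so $2^m\leq\binom{2m}{m}\leq(2m)^{\pi(2m)}$.}

\begin{lemma}\label{primesums}
For each positive integer $M$, all but finitely many positive integers are sums of distinct primes greater than $M$.
\end{lemma}
\begin{proof}
For a prime $q>M$, let $A_q$ be the set of primes strictly between $M$ and $q$. A \emph{hole} of $A_q$ is an integer in the interval $[0,\sum_{p\in A_q}p]$ that does not belong to $\Sigma(A_q)$. By Chebyshev's bound and Lemma~\ref{residues}, there is a prime $q_0>M$ such that $\Sigma(A_q)$ meets every class modulo $q$ for each prime $q\geq q_0$. Let $h$ be the number of holes of $A_{q_0}$.

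Let $q\geq q_0$ be prime. If $s$ is the largest element of $\Sigma(A_q)$ in a given class modulo $q$, then $s+q$ lies in $\Sigma(A_q\cup\{q\})$ but not in $\Sigma(A_q)$. So adjoining $q$ to $A_q$ creates at least $q$ new sums, one in each class, while it lengthens the interval by exactly $q$. Hence the number of holes does not increase when we pass from $q$ to the next prime, and $A_q$ has at most $h$ holes for every prime $q\geq q_0$.

A positive integer that is not a sum of distinct primes greater than $M$ is a hole of $A_q$ for all large $q$. There are therefore at most $h$ such integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a positive integer $M$. For all large $k$, Lemma~\ref{primesums} provides a set $P$ of primes greater than $M$ with sum $k-1$. As $\sum_{p\in P}2^{-p}\leq2^{-M}$, Lemma~\ref{coloring} gives
\begin{equation}\label{eq:final}
w(k)>(k-1)2^{k-1}\prod_{p\in P}(1-2^{-p})\geq(1-2^{-M})(k-1)2^{k-1}.
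\end{equation}
Since $M$ was arbitrary, the theorem follows.
\end{proof}

The proof is now complete. Two remarks compare it further with \cite{CFS}.

\begin{remark}
The argument gives an explicit error term if we also use Chebyshev's estimates $\pi(x)=O(x/\log x)$ and $\pi(x)-\pi(x/2)=\Omega(x/\log x)$. For large $M$, they allow us to take $q_0$ to be the least prime above $2M$, and then $h\leq2M\pi(2M)=O(M^2/\log M)$.

Suppose that $n>2M$ is not a sum of distinct primes greater than $M$. For each prime $p\in(n/2,n]$, the same is true of $n-p$, because a representation of $n-p<p$ could not use $p$. Thus $\pi(n)-\pi(n/2)\leq h$, which forces $n=O(M^2)$. So \eqref{eq:final} holds with $M=\Omega(\sqrt k)$, and the relative error in Theorem~\ref{main} is at most $k^{-1}+2^{-\Omega(\sqrt k)}$. The proof in \cite{CFS} gives $k^{-1}+2^{-k/4+o(k)}$, so the deep results used there improve only the second, negligible term.
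\end{remark}

\begin{remark}
The orbit of $\alpha_p$ contributes to $c(x)$ the trace of $\alpha_p^x$ from $\FF_{2^p}$ to $\FF_2$. This identifies $c$ with the coloring of \cite{CFS} in which each hyperplane is the kernel of the trace. Moreover, $c$ has period $N$, and \eqref{eq:identity} requires only that $N\nmid d$. The same proof therefore recovers the cyclic statement \cite[Lemma~4]{CFS}: as a coloring of $\ZZ/N\ZZ$, the function $c$ is nonconstant on every $(n+1)$-term progression with nonzero difference.
\end{remark}

\end{document}
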